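\documentclass[reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{example}[subsection]{Example}
\numberwithin{equation}{section}

\newcommand{\defn}{\textbf}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ord}[1]{\langle #1\rangle}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\spl}{sp}

\begin{document}

\title{The higher Galois theory of commutative rings}
\author{Claude}
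\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Galois theory of any connected commutative ring $R$ is the base level of an infinite tower of strongly Birkhoff Galois structures, whose extensions are the faithful finite locally free algebras. The higher coverings in this tower have a symmetric description, and they are classified by a homotopy limit of \'etale homotopy types. This yields a Hopf formula: the $n$-th Galois group of $R$ is the $n$-th profinite \'etale homotopy group of $\Spec R$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Categorical Galois theory~\cite{J90,BJ} grew out of the Galois theory of commutative rings. It has since acquired a higher-dimensional form, in which the coverings of one Galois structure become the primitive objects of the next. This article has two purposes. The first is to build such a tower over the original example, an arbitrary connected commutative ring. The second is to compute its Galois groups, which turn out to be the \'etale homotopy groups of Artin and Mazur~\cite{AM}.

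For groups, the second level was found by Janelidze~\cite{J91}, and the full tower explains the Hopf formulae of Brown and Ellis~\cite{BE}. Towers exist in semi-abelian and exact Mal'tsev categories~\cite{EGV,Ev}, where they compute derived functors; see~\cite{AV} for recent work. Outside this setting, Brown and Janelidze studied second order coverings of simplicial sets~\cite{BrJ}, and Renaud studied double coverings of racks and quandles~\cite{Ren1,Ren2}. Renaud and Van der Linden~\cite{RV} isolated the notion of a tower of strongly Birkhoff Galois structures over an exact category. They proved that higher coverings in such a tower can be recognised without induction and without choosing a direction. For rings, we know of no earlier construction above the base level. The higher Galois theory of~\cite{Hoy} addresses a different question, the classification of locally constant sheaves of spaces.

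Everything depends on the choice of extensions. If only finite \'etale maps are allowed, then every extension is a covering and the tower collapses. If all faithfully flat maps are allowed, then open covers violate the strong Birkhoff condition. We take the \emph{finite locally free surjections}. These map connected components onto connected components, and there are enough of them to kill \'etale cohomology.

Let $Z=\Spec R$ be connected. An $n$-fold extension is a cube of finite locally free $Z$-schemes $X_s$, for $s\subseteq\{1,\dots,n\}$, in which each map $X_s\to\lim_{t\subsetneq s}X_t$ with $s\neq\emptyset$ is an extension. Removing the initial vertex $X_\top$ leaves a punctured cube $P$, whose limit we call $L_P$. A finite \'etale covering of $L_P$ is \emph{central} if it splits over $L_{P'}$ for some extension $P'\to P$ of punctured cubes. Write $\Pi$ for the profinite \'etale homotopy type. We prove the following.
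\begin{enumerate}
\item The connected components functor generates an infinite tower of admissible, strongly Birkhoff Galois structures. Its $n$-fold coverings are the $n$-fold extensions for which $X_\top\to L_P$ is finite \'etale and central (Theorem~\ref{Tower}).
\item The central coverings of $L_P$ are the finite coverings of the homotopy limit $\lim_s\Pi(P_s)$ (Theorem~\ref{Fundamental}).
\item If $P$ is a projective presentation of $Z$, then its Galois group is $\pi_n\Pi(Z)$. Moreover, this group is the space of connected components of $L_{P'}$ for a presentation $P'$ of one dimension higher (Theorem~\ref{Hopf}).
\end{enumerate}
There is no Noetherian, normality or characteristic hypothesis. For $n=1$ we recover Grothendieck's theory. For $R=\CC[x,y,z]/(x^2+y^2+z^2-1)$, the higher Galois groups are the profinite completions of the homotopy groups of the $2$-sphere.

The text is organised as follows. Section~\ref{Preliminaries} fixes notation and states the results we quote. Section~\ref{Calculus} contains the key step, Proposition~\ref{Connected}, which computes the connected components of a limit of projective objects. Its proof retracts a diagram onto one of its faces, an idea borrowed from Shelah's independent systems of models~\cite[XII.2]{Sh}. In Section~\ref{Central} we centralise an extension by descent from a projective presentation, following the pattern of~\cite{Ev,RV}. Section~\ref{SectionTower} builds the tower. The criterion in~(1) is modelled on that of~\cite{RV}, but our base category is not exact, so we prove it directly. Section~\ref{Limits} turns to homotopy theory. There we realise the components of a hypercover as a condensed anima, as is done for the condensed homotopy type~\cite{HHL}. Section~\ref{Groups} proves~(2) and~(3) and gives examples.

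\section{Preliminaries}\label{Preliminaries}

\subsection{Affine schemes}
All schemes are affine, and connected schemes are non-empty. We write $\pi_0X$ for the profinite set of connected components of $X$. A component carries the scheme structure of the limit of its clopen neighbourhoods, and $\pi_0$ commutes with cofiltered limits. We view a profinite set as the spectrum of its ring of locally constant integer-valued functions.

An \defn{extension} is a finite locally free surjective morphism. We freely use faithfully flat descent. We also use that finite locally free schemes over a cofiltered limit come from a finite stage, as do their morphisms and the properties of being \'etale or surjective~\cite[\S8, \S17.7]{EGA}. In particular, such data spread out from a component to a clopen neighbourhood. Two further facts are elementary.
\begin{enumerate}
\item[(F1)] If $W\to Y$ is finite locally free and $Y$ is connected, then $W$ has finitely many components, and each is an extension of $Y$.
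\item[(F2)] If $W\to Y$ is finite locally free and $C\to Y$ is finite \'etale, then every $Y$-morphism $W\to C$ is finite locally free.
\end{enumerate}

A finite \'etale $C\to Y$ is \defn{split} if $Y$ has a finite clopen partition such that, over each piece, $C$ is a disjoint union of copies of that piece. Split coverings of $Y$ are equivalent to finite coverings of $\pi_0Y$. For $W\to Y$ finite locally free, put
\[
\spl(W)=Y\times_{\pi_0Y}\pi_0W.
\]
Every $Y$-morphism from $W$ to a split covering factors uniquely through $\spl(W)$. If $W$ is itself split, then $W=\spl(W)$.

\subsection{Diagrams}
A \defn{complex} $Q$ is a finite family of finite sets, called faces, which contains $\emptyset$ and is closed under subsets. We write $2^s$ for the complex of all subsets of $s$, and $\partial s$ for that of its proper subsets. For a finite set $u$ of new indices, $Q*u$ is the complex of all $s\cup u'$ with $s\in Q$ and $u'\subseteq u$. We put $\ord n=\{1,\dots,n\}$.

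A \defn{diagram} $P$ on $Q$ consists of schemes $P_s$ with compatible maps $P_s\to P_t$ for $t\subseteq s$. Its limit over a subcomplex $Q'$ is written $L_{Q'}P$, and $L_P=L_QP$. The \defn{comparison map} at $s\neq\emptyset$ is $P_s\to L_{\partial s}P$. If $s\neq\emptyset$ is a maximal face, then
\begin{equation}\label{Attach}
L_QP=L_{Q\setminus\{s\}}P\times_{L_{\partial s}P}P_s.
\end{equation}
So $L_QP\to L_{Q'}P$ is a composite of pullbacks of the comparison maps at the faces outside $Q'$. By cofinality, for a diagram on $Q*u$,
\begin{equation}\label{Cofinal}
L_{Q*u}P=\lim_{s\in Q}P_{s\cup u}.
\end{equation}

A morphism $P'\to P$ of diagrams on $Q$ is the same as a diagram on a cone $Q*\{v\}$. Its comparison maps are those at the faces containing $v$, namely
\[
P'_\emptyset\to P_\emptyset
\qquad\text{and}\qquad
P'_s\to P_s\times_{L_{\partial s}P}L_{\partial s}P'.
\]
It is an \defn{extension} if all of these are extensions. Extensions of diagrams are stable under composition and pullback, and they induce extensions $L_{P'}\to L_P$.

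\subsection{Towers of Galois structures}
Fix a connected ring $R$, put $Z=\Spec R$, and let $\C_0$ be the category of finite locally free $Z$-schemes. An \defn{$n$-fold extension} is a diagram in $\C_0$ on $2^{\ord n}$ whose comparison maps are extensions. This agrees with the usual inductive definition~\cite[Proposition~1.16]{EGoV}. The $n$-fold extensions, with all morphisms of diagrams, form a category $\C_n$. The extensions in $\C_n$ are the $(n+1)$-fold extensions, and pullbacks along them are computed at each vertex.

As in~\cite{RV}, a \defn{Galois structure} on $\C_n$ is a full replete reflective subcategory $\B_n$ whose reflector $F_n$ preserves extensions and whose units are extensions. Extensions are required to be of effective descent with respect to the class of extensions. The structure is \defn{strongly Birkhoff} if, for every extension $f\colon X\to Y$, the unit square $f\to F_nf$ is an $(n+2)$-fold extension. It is \defn{admissible} if $F_n(Y\times_{F_nY}B)\cong B$ canonically for every extension $B\to F_nY$ in $\B_n$.

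An extension is a \defn{trivial covering} if its unit square is a pullback. It is a \defn{covering} if its pullback along some extension is a trivial covering. A \defn{tower} is a sequence of Galois structures $\Gamma_n=(\C_n,\B_n)$ in which the objects of $\B_{n+1}$ are the coverings of $\Gamma_n$. The objects of $\B_n$ are then called \defn{$n$-fold coverings}.

\subsection{Homotopy theory}
A \defn{profinite space} is a pro-object in the $\infty$-category of spaces with finitely many components and finitely many non-trivial homotopy groups, all finite~\cite[Appendix~E]{SAG}. Limits of spaces are always homotopy limits. The profinite \'etale homotopy type $\Pi(X)$ has the same components, finite coverings and cohomology with finite coefficients as $X$. A \defn{hypercover} of $X$ is an augmented semi-simplicial scheme $U_\bullet\to X$ in which each $U_k$ is faithfully flat over its matching object.

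A \defn{condensed anima} is a contravariant functor from extremally disconnected profinite sets to spaces which takes finite sums to products. As usual, all sizes are bounded by a suitable cardinal. Limits and truncations of condensed anima are computed objectwise. We shall use the following results.
\begin{enumerate}
\item[(H1)] The functor $\Pi$ preserves cofiltered limits of affine schemes, and $\Pi(X)$ is the colimit of $\Pi(U_\bullet)$ in profinite spaces for every hypercover $U_\bullet\to X$. This is a case of the arc-descent of~\cite{HHW}; see~\cite[\S A.5.7]{SAG} for the semi-simplicial form.
\item[(H2)] If every monic polynomial of positive degree over a ring $A$ has a root in $A$, then $H^i_{\text{\'et}}(\Spec A,M)=0$ for all $i>0$ and all finite abelian groups $M$. See~\cite[\'Etale Cohomology, ``Absolutely integrally closed vanishing'']{Stacks}, and~\cite{Bh} for related results.
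\item[(H3)] The Yoneda embedding identifies profinite spaces with a full subcategory of condensed anima. It preserves limits and homotopy groups~\cite{BH,BGH}.
\item[(H4)] Let $X\to Y$ be a Kan fibration of semi-simplicial sets, where $Y$ underlies a simplicial set. Then $X$ admits degeneracies for which this map is simplicial~\cite[Theorem~2.1 and Addendum~2.2]{St}.
\end{enumerate}

\section{Calculus of pro-extensions}\label{Calculus}

Projective presentations are infinite, so we need limits of extensions. A morphism $X\to Y$ is a \defn{partial pro-extension} if it is the composite of a transfinite chain of finite locally free maps
\[
Y=X_0\leftarrow X_1\leftarrow\cdots\leftarrow X_\lambda=X,
\]
with limits taken at limit ordinals. It is a \defn{pro-extension} if all steps can be chosen surjective; it is then integral and faithfully flat. Both classes are stable under composition and pullback. The inclusion of a component is a partial pro-extension.

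A diagram is \defn{flat} if its comparison maps are partial pro-extensions. A morphism of diagrams is a \defn{pro-extension} if its comparison maps are. It then induces a pro-extension on limits.

The next lemma plays the part that permutability of orbit congruences plays for quandles~\cite{Ren1}.

\begin{lemma}\label{Lifting}
Let $X\to Y$ be a partial pro-extension, $X'$ a component of $X$, and $Y'$ the component of $Y$ containing its image. Then $X'\to Y'$ is a pro-extension. In particular, it is surjective.
\end{lemma}
\begin{proof}
Let $X'_\alpha$ be the component of $X_\alpha$ containing the image of $X'$. Then $X'_{\alpha+1}$ is a component of $X_{\alpha+1}\times_{X_\alpha}X'_\alpha$, so it is an extension of $X'_\alpha$ by~(F1). At a limit ordinal, $X'_\alpha$ is the limit of its predecessors.
\end{proof}

\begin{lemma}\label{Section}
Let $A$ and $V$ be connected. If $A\to L$ has a section and $V\to L$ is a partial pro-extension, then $A\times_LV$ is connected.
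\end{lemma}
\begin{proof}
By Lemma~\ref{Lifting}, each component of $A\times_LV$ surjects onto $A$. It therefore meets the preimage of the section. This preimage is the image of $V$, which is connected.
\end{proof}

A scheme is \defn{projective} if each of its extensions has a section. (The word is used in its categorical sense throughout.) A \defn{presentation} of a diagram $P$ is a pro-extension $U\to P$ in which every $U_s$ is projective. If $P$ is flat, then so is $U$.

\begin{lemma}\label{Projectives}
\begin{enumerate}
\item Every morphism from a diagram of projectives lifts along every pro-extension of diagrams.
\item Every diagram has a presentation.
\item The components of a projective scheme are projective.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1) and (2), induction on the faces reduces us to a single scheme. In (1) we then lift through the chain one step at a time.

For (2), well-order the isomorphism classes of extensions of a scheme $X$, and pull them back successively. This gives a pro-extension $X^1\to X$ over which they all have sections. Iterate, and let $U=\lim_k X^k$. Every extension of $U$ comes from some $X^k$, so it has a section.

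For (3), spread an extension of a component out to a clopen neighbourhood, and extend it by the identity on the complement.
\end{proof}

\begin{proposition}\label{Connected}
Let $U$ be a flat diagram of projectives on $Q$. For every compatible family of components $U'_s\subseteq U_s$, the comparison maps of $U'$ are pro-extensions and $L_{U'}$ is connected. Hence
\[
\pi_0(L_U)\cong\lim_{s\in Q}\pi_0(U_s).
\]
\end{proposition}
\begin{proof}
The schemes $L_{U'}$ are the fibres of $L_U\to\lim_s\pi_0(U_s)$, so the last assertion follows from the first. We use induction on $Q$, the case $Q=\{\emptyset\}$ being trivial. Let $s$ be a maximal face and put $Q'=Q\setminus\{s\}$. By induction, $L_{Q'}U'$ is connected and $L_{\partial s}U'$ is a component of $L_{\partial s}U$. So $U'_s\to L_{\partial s}U'$ is a pro-extension by Lemma~\ref{Lifting}.

We claim that $L_{Q'}U'\to L_{\partial s}U'$ has a section. We construct maps
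\[
r_t\colon U'_{t\cap s}\to U'_t\qquad(t\in Q'),
\]
natural in $t$, such that $r_t$ is the identity when $t\subseteq s$. Suppose that $t\not\subseteq s$ and that $r_{t'}$ is defined for all $t'\subsetneq t$. The composites $U'_{t\cap s}\to U'_{t'\cap s}\to U'_{t'}$ define a map $U'_{t\cap s}\to L_{\partial t}U'$. Its domain is projective, so it lifts along the pro-extension $U'_t\to L_{\partial t}U'$. Let $r_t$ be such a lift.

For $t\in Q'$ we have $t\cap s\in\partial s$. The composites $L_{\partial s}U'\to U'_{t\cap s}\to U'_t$ therefore define the required section. Now~\eqref{Attach} and Lemma~\ref{Section} show that $L_{U'}$ is connected.
\end{proof}

\begin{corollary}\label{BaseChange}
Let $U$ be a flat diagram of projectives, $V\to U$ a pro-extension, and $W\to L_U$ finite locally free. Then
\[
\pi_0(W\times_{L_U}L_V)\cong\pi_0(W)\times_{\pi_0(L_U)}\pi_0(L_V).
\]
\end{corollary}
\begin{proof}
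Let $A$ be a component of $L_V$, lying over the component $B$ of $L_U$. By Lemma~\ref{Section}, it suffices to find a section of $A\to B$. We may replace $V$ by a presentation and $A$ by a component above it. Then $V\to U$ is a flat diagram of projectives on $Q*\{v\}$. By Proposition~\ref{Connected}, the map $A\to B$ is the limit of a pro-extension $V'\to U'$ between diagrams of components. This pro-extension has a section by Lemma~\ref{Projectives}.
\end{proof}

\section{Central coverings and centralisation}\label{Central}

\begin{definition}
Let $P$ be a flat diagram. A finite \'etale morphism $C\to L_P$ is a \defn{central covering} if $C\times_{L_P}L_{P'}$ is split over $L_{P'}$ for some extension $P'\to P$.
\end{definition}

Central coverings are stable under pullback along arbitrary morphisms of flat diagrams, because extensions are.

\begin{lemma}\label{Approximation}
Every pro-extension $U\to P$ of diagrams is a cofiltered limit of extensions $P^\alpha\to P$. If $U_\emptyset=P_\emptyset$, we may take $P^\alpha_\emptyset=P_\emptyset$.
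\end{lemma}
\begin{proof}
Treat the faces $s$ in an order refining inclusion. At $s$, run through the chain that defines the comparison map, pulling back at the faces containing $s$ and leaving the other faces unchanged. This writes $U\to P$ as a transfinite composite of extensions of diagrams.

We conclude by transfinite induction. For a successor step, note that an extension of a cofiltered limit of diagrams is pulled back from a finite stage, one face at a time. For a limit step, note that extensions of $P$ are finitely presented among diagrams of rings under $P$, so that their cofiltered limits form a class closed under cofiltered limits. The same argument works within the class of extensions which are the identity at $\emptyset$.
\end{proof}

\begin{lemma}\label{Test}
Let $U\to P$ be a presentation of a flat diagram. A finite \'etale covering of $L_P$ is central if and only if it splits over $L_U$.
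\end{lemma}
\begin{proof}
The presentation factors through every extension of $P$, by Lemma~\ref{Projectives}. Conversely, a splitting over $L_U$ comes from some $L_{P^\alpha}$ as in Lemma~\ref{Approximation}.
\end{proof}

Given $W\to L_P$ and a morphism of diagrams $V\to P$, write $W_V=W\times_{L_P}L_V$.

\begin{proposition}\label{Centralisation}
Let $P$ be a flat diagram such that $L_P$ has finitely many components, and let $W\to L_P$ be finite locally free. There is a universal $L_P$-morphism $W\to W^c$ to a central covering. It is an extension, and for every presentation $U\to P$ it induces an isomorphism
\[
\spl(W_U)\cong(W^c)_U
\]
over $L_U$.
\end{proposition}
\begin{proof}
Fix $U$ and put $V=U\times_PU$, so that $L_V=L_U\times_{L_P}L_U$. Both projections $V\to U$ are pro-extensions. By Corollary~\ref{BaseChange}, both pullbacks of $\spl(W_U)$ to $L_V$ are canonically isomorphic to $\spl(W_V)$.

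We first check that $\spl(W_U)$ is finite \'etale over $L_U$. For a component $A$ of $L_U$, let $m(A)$ be the number of components of $W_U$ above $A$. If $A$ and $A'$ lie over the same component of $L_P$, then both surject onto it by Lemma~\ref{Lifting}. Some component of $L_V$ thus lies over both, and $m(A)=m(A')$. Hence $m$ is locally constant.

The decomposition of $W_U$ over $A$ into $m(A)$ pieces spreads out to a clopen neighbourhood of $A$. Shrink this neighbourhood so that $m$ is constant on it and each piece has positive rank. Then each piece has exactly one component above each component of the neighbourhood. So $\spl(W_U)$ is a split finite \'etale covering, and $W_U\to\spl(W_U)$ is an extension by~(F2).

The isomorphism between the two pullbacks of $\spl(W_U)$ is compatible with the descent datum of $W_U$. Since $W_U\to\spl(W_U)$ is faithfully flat, it inherits the cocycle condition. We obtain by descent an extension $W\to W^c$ with $(W^c)_U=\spl(W_U)$. By Lemma~\ref{Test}, $W^c$ is central.

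Finally, let $W\to C$ be a map to a central covering. Since $C_U$ is split, $W_U\to C_U$ factors uniquely through $\spl(W_U)$, and this factorisation descends. So $W\to W^c$ is universal. In particular, it does not depend on $U$.
\end{proof}

\section{The tower of Galois structures}\label{SectionTower}

For $X$ in $\C_n$, write $X_\top=X_{\ord n}$, and let $\partial X$ be the restriction of $X$ to $\partial\ord n$. We call such a restriction a \defn{punctured $n$-fold extension}. When $n=0$ the punctured diagram is empty. We then let its limit, and that of its presentations and extensions, be $Z$. In this case ``central'' means ``split'', and Proposition~\ref{Centralisation} holds with $W^c=\spl(W)$.

Let $\B_n$ be the full subcategory of $\C_n$ on those $X$ for which $X_\top\to L_{\partial X}$ is a central covering. In particular, $\B_0$ is the category of finite sums of copies of $Z$, which is equivalent to the category of finite sets. For any $X$ in $\C_n$, define $F_nX$ by replacing $X_\top$ with $X_\top^c$ and keeping the other vertices.

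For an extension $f\colon X\to Y$ in $\C_n$, put
\[
M=Y_\top\times_{L_{\partial Y}}L_{\partial X},
\qquad
N=Y_\top^c\times_{L_{\partial Y}}L_{\partial X}.
\]
Thus $M$ is the limit of the punctured $(n+1)$-cube of $f$, and $X_\top\to M$ is an extension. Since $N$ is central over $\partial X$, we have maps
\[
b_f\colon X_\top^c\to N,
\qquad
c_f\colon X_\top\to X_\top^c\times_NM.
\]

\begin{lemma}\label{Comparison}
The maps $b_f$ and $c_f$ are extensions. Moreover, $c_f$ is an isomorphism if and only if $X_\top\to M$ is finite \'etale and splits over $M\times_{L_{\partial X}}L_{P'}$ for some extension $P'\to\partial X$.
\end{lemma}
\begin{proof}
The map $b_f$ is finite \'etale, so $c_f$ is finite locally free by~(F2). Let $U\to\partial X$ be a presentation. Since $\partial X\to\partial Y$ is an extension, $U$ is also a presentation of $\partial Y$. Proposition~\ref{Centralisation} gives
\[
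(X_\top^c)_U=\spl((X_\top)_U)
\qquad\text{and}\qquad
N_U=\spl(M_U).
\]
So $b_f$ is surjective. After the faithfully flat base change $L_U\to L_{\partial X}$, the map $c_f$ becomes
\begin{equation}\label{Local}
(X_\top)_U\to\pi_0((X_\top)_U)\times_{\pi_0(M_U)}M_U,
\end{equation}
which is surjective by Lemma~\ref{Lifting}.

If $c_f$ is invertible, then $X_\top\to M$ is a pullback of $b_f$. Choose $P'$ so as to split both $X_\top^c$ and $N$. Over $L_{P'}$, the map $b_f$ is a map between split coverings, hence is split. Conversely, given $P'$, take for $U$ a presentation of $P'$. Then $(X_\top)_U\to M_U$ is split, so that~\eqref{Local} is invertible, and so is $c_f$.
\end{proof}

\begin{theorem}\label{Tower}
For every connected commutative ring $R$, the pairs $\Gamma_n=(\C_n,\B_n)$ form an infinite tower of admissible, strongly Birkhoff Galois structures. Thus an $n$-fold extension $X$ is an $n$-fold covering, in any of its $n$ directions, if and only if $X_\top\to L_{\partial X}$ is finite \'etale and central.
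\end{theorem}
\begin{proof}
\emph{Reflection.} The cube $F_nX$ lies in $\B_n$. The unit $X\to F_nX$ is an extension, because its only non-invertible comparison map is $X_\top\to X_\top^c$. Given any morphism $X\to Y$ with $Y$ in $\B_n$, the covering $Y_\top\times_{L_{\partial Y}}L_{\partial X}$ is central. By Proposition~\ref{Centralisation}, the morphism factors uniquely through $F_nX$.

\emph{Descent.} Descent data along an extension $Y'\to Y$ are effective at each vertex. The comparison map at $s$ of a morphism $X\to Y$ pulls back along $Y'_s\to Y_s$ to that of $X\times_YY'\to Y'$. So being an extension descends as well.

\emph{The strong Birkhoff condition.} Let $f\colon X\to Y$ be an extension. The comparison maps of $F_nf$ are those of $\partial X\to\partial Y$, together with $b_f$. The comparison maps of the unit square $f\to F_nf$ are isomorphisms, except for $Y_\top\to Y_\top^c$ and $c_f$. All of these are extensions by Lemma~\ref{Comparison}. We also see that $f$ is a trivial covering exactly when $c_f$ is invertible.

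\emph{Admissibility.} Let $B\to F_nY$ be an extension in $\B_n$, and put $X=Y\times_{F_nY}B$. Then $\partial X=\partial B$ and $X_\top=M\times_NB_\top$. Over a presentation $U$ of $\partial B$, the covering $(B_\top)_U$ is split and $N_U=\spl(M_U)$. Hence
\[
(X_\top)_U=M_U\times_{\pi_0(M_U)}\pi_0((B_\top)_U).
\]
This gives $\spl((X_\top)_U)=(B_\top)_U$, so that $F_nX=B$.

\emph{Coverings.} Let $P$ be the punctured $(n+1)$-cube of an extension $f\colon X\to Y$. It consists of $Y$ and $\partial X$, and $L_P=M$. Inspecting comparison maps, we see that an extension of $P$ amounts to an extension $Y'\to Y$ together with an extension $P'\to\partial X'$, where $X'=X\times_YY'$. Its limit is $M'\times_{L_{\partial X'}}L_{P'}$, where $M'=M\times_{Y_\top}Y'_\top$ is the scheme associated as above with $f'\colon X'\to Y'$. Also $X'_\top=X_\top\times_MM'$.

By Lemma~\ref{Comparison}, $f'$ is a trivial covering if and only if $X'_\top\to M'$ is finite \'etale and splits over $M'\times_{L_{\partial X'}}L_{P'}$ for some $P'$. Being finite \'etale descends along $M'\to M$. Letting $Y'$ vary, we conclude that $f$ is a covering if and only if $X_\top\to L_P$ is finite \'etale and central. This says that $f$ lies in $\B_{n+1}$.

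The definition of $\B_n$ is invariant under permutations of $\ord n$, which gives the independence of direction.
\end{proof}

Every finite \'etale covering splits over some extension of its base. So the $1$-fold coverings are just the finite \'etale surjections, and $\Gamma_0$ is the classical theory. In higher dimensions centrality is a real restriction: see Example~\ref{Noncentral}.

\section{Homotopy limits}\label{Limits}

\subsection{Resolutions}
Let $P$ be a flat diagram on $Q$, and let $[k]$ be an ordered set of $k+1$ new indices. An augmented semi-simplicial diagram $(U_{s,k})_{s\in Q,\,k\geq-1}$ with $U_{s,-1}=P_s$ determines, for each $k$, a diagram on $Q*[k]$. Its value at $s\cup u$ is $U_{s,|u|-1}$. We call $U$ a \defn{resolution} of $P$ if, for all $s$ and all $k\geq0$, the scheme $U_{s,k}$ is projective and the comparison map at $s\cup[k]$ is a pro-extension.

Resolutions are constructed by induction on $s$ and $k$, using Lemma~\ref{Projectives}. We may start from any resolution of the scheme $P_\emptyset$, viewed as a diagram on $\{\emptyset\}$. Write $U_k$ for the diagram $s\mapsto U_{s,k}$. From~\eqref{Attach} and~\eqref{Cofinal} we read off that:
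\begin{itemize}
\item each $U_{s,\bullet}$ is a resolution of $P_s$, and in particular a hypercover;
\item $L_{U_\bullet}\to L_P$ is a hypercover whose matching maps are pro-extensions;
\item each $U_k$ with $k\geq0$ is a flat diagram of projectives, and $U_0\to P$ is a presentation.
\end{itemize}
Define semi-simplicial profinite sets
\[
S_s=\pi_0(U_{s,\bullet}),\qquad T=\pi_0(L_{U_\bullet}).
\]
By Proposition~\ref{Connected}, $T$ is the strict limit of the $S_s$.

\begin{lemma}\label{Kan}
For each $s$, the map from $S_s$ to the strict limit of the $S_t$ with $t\subsetneq s$ is a Kan fibration.
\end{lemma}
\begin{proof}
Consider a lifting problem for the horn of $[k]$ at the vertex $i$, where $k\geq1$. Put $w=s\cup([k]\setminus\{i\})$. The data are compatible components of $U_a$ for all $a\subseteq s\cup[k]$ which meet $[k]$, except for $a=w$ and $a=w\cup\{i\}$. They are determined by the components at the faces containing $i$.

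These faces form the diagram $V_a=U_{a\cup\{i\}}$ on $\partial w$. It consists of projectives. It is flat, since its comparison map at $a$ is a composite of pullbacks of those of $U$ at $a$ and $a\cup\{i\}$. By Proposition~\ref{Connected}, the given components all contain the images of one point of $L_V=L_{\partial w*\{i\}}U$.

The map $U_{s,k}\to L_V$ is a composite of pullbacks of the comparison maps at $w$ and $w\cup\{i\}$. Both faces meet $[k]$, so this map is surjective. Lift the point. Its component solves the lifting problem.
\end{proof}

Write $|S|$ for the colimit in condensed anima of a semi-simplicial profinite set $S$.

\begin{proposition}\label{Limit}
In the situation above:
\begin{enumerate}
\item $|T|\simeq\lim_{s\in Q}|S_s|$;
\item $\pi_0|T|\cong\pi_0(L_P)$ as condensed sets;
\item if $P_s$ is connected and projective, then $|S_s|$ is contractible.
\end{enumerate}
\end{proposition}
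\begin{proof}
Let $E$ be extremally disconnected, and write $S(E)$ for the semi-simplicial set of continuous maps $E\to S_\bullet$. Maps out of $E$ lift along surjections of profinite sets, so Lemma~\ref{Kan} remains true for the $S_s(E)$. By (H4) and induction on $s$, we may choose degeneracies which make $s\mapsto S_s(E)$ a Reedy fibrant diagram of simplicial sets. Its strict limit $T(E)$ is therefore its homotopy limit.

Moreover, $S_s(E)$ and $T(E)$ are Kan complexes. Realisation preserves finite products of these, again by (H4). So $E\mapsto|S_s(E)|$ and $E\mapsto|T(E)|$ are already condensed anima, and they are $|S_s|$ and $|T|$. This proves (1).

The map $T_0\to\pi_0(L_P)$ is surjective. Two components of $L_{U_0}$ above the same component of $L_P$ both surject onto it, by Lemma~\ref{Lifting}. Since $L_{U_1}\to L_{U_0}\times_{L_P}L_{U_0}$ is surjective, so is $T_1\to T_0\times_{\pi_0(L_P)}T_0$. This proves (2).

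For (3), apply Proposition~\ref{Connected} to the diagram $u\mapsto U_{s\cup u}$ on $\partial[k]$. It shows that the $k$-th matching object of $S_s$ is $\pi_0$ of that of $U_{s,\bullet}$. So every boundary in $S_s(E)$ has a filler, and $S_s(E)$ is contractible.
\end{proof}

\subsection{Presentations of a connected scheme}\label{Presentations}
Let $X$ be connected, with a geometric point $x$, and let $n\geq1$. An \defn{$n$-presentation} of $X$ is a flat diagram $P$ on $\partial\ord n$, together with a geometric point $l$ of $L_P$ above $x$, such that $P_\emptyset=X$ and $P_s$ is connected and projective for $s\neq\emptyset$.

These exist. Given the diagram and the point on $\partial s$, choose a projective pro-extension of $L_{\partial s}P$, lift the point, and let $P_s$ be its component.

Recall that if a punctured $n$-cube of spaces is contractible away from its terminal vertex $Y$, then a point of its limit identifies that limit with $\Omega^{n-1}Y$.

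\begin{lemma}\label{Postnikov}
A pointed connected condensed anima $Y$ whose homotopy groups $\pi_n$ are all profinite groups is a profinite space.
\end{lemma}
\begin{proof}
We have $\tau_{\leq1}Y=B\pi_1$. For $n\geq2$, as in any $\infty$-topos, $\tau_{\leq n}Y$ is the pullback of a $k$-invariant
\[
\tau_{\leq n-1}Y\to K(\pi_n,n+1)_{h\pi_1}
\]
along the zero section from $B\pi_1$. The action of $\pi_1$ on $\pi_n$ is continuous, so $\pi_n$ is a limit of finite modules. By (H3), both $B\pi_1$ and $K(\pi_n,n+1)_{h\pi_1}$ are thus profinite spaces. Profinite spaces form a full subcategory closed under limits. So each $\tau_{\leq n}Y$ is profinite by induction, and so is their limit $Y$.
\end{proof}

\begin{lemma}\label{Acyclic}
If $U$ is projective, then $\Pi(U)\simeq\pi_0(U)$.
\end{lemma}
\begin{proof}
By (H1) and Lemma~\ref{Projectives}(3), we may assume that $U=\Spec A$ is connected. Each connected finite \'etale covering has a section, so $\Pi(U)$ is simply connected. For monic $f$ of positive degree, $A[t]/(f)$ defines an extension, so $f$ has a root in $A$. By (H2) and the Whitehead theorem for profinite spaces~\cite[Theorem~4.3]{AM}, $\Pi(U)$ is contractible.
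\end{proof}

\begin{proposition}\label{Etale}
Let $X$ have finitely many components, let $U_\bullet$ be a resolution of $X$, and put $S=\pi_0(U_\bullet)$. Then $|S|\simeq\Pi(X)$, naturally in $X$ and $U_\bullet$.
\end{proposition}
\begin{proof}
By (H1) and Lemma~\ref{Acyclic}, $\Pi(X)$ is the colimit of $S$ in profinite spaces. By (H3), it suffices to show that the condensed anima $|S|$ is a profinite space. We may assume $X$ connected. Then $|S|$ is connected, by Proposition~\ref{Limit}(2) for $Q=\{\emptyset\}$.

Let $n\geq1$, choose an $(n+1)$-presentation $P$ of $X$, and extend $U_\bullet$ to a resolution of $P$. By Proposition~\ref{Limit}(1) and (3), we have $|T|\simeq\Omega^n|S|$. By Proposition~\ref{Limit}(2), the condensed set underlying $\pi_n|S|$ is then the profinite set $\pi_0(L_P)$. A group object in profinite sets is a profinite group, so Lemma~\ref{Postnikov} applies.
\end{proof}

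\section{Higher Galois groups}\label{Groups}

\begin{definition}
Let $P$ be a flat diagram and $l$ a geometric point of $L_P$. The \defn{Galois group} $\Gal(P,l)$ is the quotient of $\pi_1^{\text{\'et}}(L_P,l)$ by the subgroup of elements which act trivially on the fibres of all central coverings.
\end{definition}

\begin{theorem}\label{Fundamental}
Let $P$ be a flat diagram in which every $P_s$ has finitely many components. Then the canonical map
\[
\Pi(L_P)\to Y=\lim_{s\in Q}\Pi(P_s)
\]
is bijective on $\pi_0$, and pullback along it identifies the finite coverings of $Y$ with the central coverings of $L_P$. Consequently,
\[
\Gal(P,l)\cong\pi_1(Y,l).
\]
In particular, if $P$ is a punctured $n$-fold extension, then the $n$-fold coverings $X$ with $\partial X=P$ are classified by the finite coverings of $Y$ with non-empty fibres.
\end{theorem}
\begin{proof}
Choose a resolution $U$ of $P$. Propositions~\ref{Limit} and~\ref{Etale} give $Y\simeq|T|$. By (H1) and naturality, the canonical map is the colimit of the maps
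\[
\Pi(L_{U_k})\to\pi_0(L_{U_k})=T_k.
\]
It is bijective on $\pi_0$ by Proposition~\ref{Limit}(2).

A finite covering of $|T|$ is a descent datum of finite coverings of the $T_k$, that is, of split coverings of the $L_{U_k}$. Since $L_{U_\bullet}\to L_P$ is a hypercover, this is the same as a finite \'etale covering of $L_P$ which splits over $L_{U_0}$. By Lemma~\ref{Test}, these are the central coverings.

Every continuous finite $\pi_1(Y,l)$-set is the fibre of a finite covering of $Y$. Hence $\Gal(P,l)$ is the image of $\pi_1^{\text{\'et}}(L_P,l)$ in $\pi_1(Y,l)$. Now any decomposition of a central covering over the component of $l$ spreads out to a clopen neighbourhood, and clopen subschemes of central coverings are central. So transitive $\pi_1(Y,l)$-sets remain transitive under $\pi_1^{\text{\'et}}(L_P,l)$, and the image is the whole group.

The last statement follows from Theorem~\ref{Tower}.
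\end{proof}

For $n=2$ this takes a familiar shape. Let $P$ consist of two connected extensions $X_1\to Z\leftarrow X_2$, and abbreviate $\pi_k\Pi$ to $\pi_k$. The homotopy sequence of a pullback gives an exact sequence
\[
\pi_2X_1\times\pi_2X_2\to\pi_2Z\to\Gal(P,l)\to\pi_1X_1\times_{\pi_1Z}\pi_1X_2\to1.
\]
Passing to projective objects removes the contribution of $X_1$ and $X_2$. The same happens in every dimension.

\begin{theorem}[Hopf formula]\label{Hopf}
Let $R$ be a connected commutative ring, $z$ a geometric point of $Z=\Spec R$, and $n\geq1$.
\begin{enumerate}
\item For every $n$-presentation $(P,l)$ of $Z$, there is an isomorphism of profinite groups
\[
\Gal(P,l)\cong\pi_n(\Pi(Z),z).
\]
\item For every $(n+1)$-presentation $P$ of $Z$, there is a homeomorphism
\[
\pi_0(L_P)\cong\pi_n(\Pi(Z),z).
\]
\item There exist cofiltered systems of punctured $n$-fold extensions $P^\alpha$ in $\C_0$, with $P^\alpha_\emptyset=Z$ and with compatible points $l^\alpha$ above $z$, such that $\lim_\alpha P^\alpha_s$ is projective for all $s\neq\emptyset$. For each such system,
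\[
\lim_\alpha\Gal(P^\alpha,l^\alpha)\cong\pi_n(\Pi(Z),z).
\]
\end{enumerate}
\end{theorem}
\begin{proof}
For an $m$-presentation $P$, Lemma~\ref{Acyclic} gives $\lim_s\Pi(P_s)\simeq\Omega^{m-1}\Pi(Z)$. So (1) and (2) follow from Theorem~\ref{Fundamental}.

For (3), repeat the construction in Subsection~\ref{Presentations} without passing to components. This gives a pointed pro-extension $\widetilde P$ of the constant diagram $Z$, with $\widetilde P_\emptyset=Z$ and all other vertices projective. Lemma~\ref{Approximation} provides the system.

Given any such system, with limit $\widetilde P$, recall that homotopy groups of profinite spaces commute with cofiltered limits. By Theorem~\ref{Fundamental} and (H1),
\[
\lim_\alpha\Gal(P^\alpha,l^\alpha)\cong\pi_1\bigl(\lim_s\Pi(\widetilde P_s),l\bigr).
\]
For $s\neq\emptyset$, the components of $\Pi(\widetilde P_s)$ are contractible by Lemma~\ref{Acyclic}. So the component of $l$ in this limit is a component of $\Omega^{n-1}\Pi(Z)$, and its fundamental group is $\pi_n(\Pi(Z),z)$.
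\end{proof}

The group in (1) is thus independent of the presentation, and we call it the \defn{$n$-th Galois group} of $R$. It is abelian for $n\geq2$. Part~(3) expresses it through the finite coverings of the tower. Part~(2) reads it off from the idempotents of a single ring, the colimit of a punctured cube of $R$-algebras. For $n=1$, this is the classical description of a Galois group by the idempotents of a tensor product.

\begin{example}\label{Noncentral}
Let $R=\CC[t]$, and let $X_1=X_2$ be the affine line, mapping to $Z$ by $x\mapsto x^3-3x$. Then $L_P=X_1\times_ZX_2$ is the union of the line $x=y$ and the conic $x^2+xy+y^2=3$, which meet in two points. It has many non-split finite \'etale coverings. All three $\Pi(P_s)$ are contractible, however, so by Theorem~\ref{Fundamental} none of these coverings is central.
\end{example}

\begin{example}
Kummer theory has a two-dimensional version. Let $R$ be a $\CC$-algebra, $\mathcal L$ a line bundle on $Z$, and $\ell\geq2$. Choose extensions $X_i\to Z$, for $i=1,2$, with line bundles $\mathcal M_i$ and isomorphisms $\mathcal M_i^{\otimes\ell}\cong\mathcal L$. They can be obtained by classifying $\mathcal L$ by a map to $\mathbb P^m$ and pulling back the $\ell$-th power map.

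The isomorphisms $\mathcal M_1\to\mathcal M_2$ compatible with these data form a $\mu_\ell$-torsor over $X_1\times_ZX_2$. It is a double covering. Indeed, put $P'_\emptyset=X_1$, and let $P'_i$ be the torsor of compatible isomorphisms $\mathcal M_1\to\mathcal M_i$ over $X_1\times_ZX_i$. Then $P'\to P$ is an extension, and our torsor has a section over $L_{P'}$.
\end{example}

\begin{example}
Let $R=\CC[x,y,z]/(x^2+y^2+z^2-1)$. The complex points of $Z$ retract onto the $2$-sphere. By the comparison theorem of~\cite{AM}, the $n$-th Galois group of $R$ is the profinite completion of $\pi_n(S^2)$. Starting at $n=1$, these groups are
\[
0,\quad\widehat\ZZ,\quad\widehat\ZZ,\quad\ZZ/2,\quad\ZZ/2,\quad\ZZ/12,\quad\dots
\]
For instance, the limit of any $7$-presentation of $Z$ has exactly twelve connected components. In contrast, a connected affine $\mathbb F_p$-scheme is a $K(\pi,1)$ by Achinger's theorem~\cite{Ach}. So in positive characteristic, the Galois groups of a connected ring vanish for all $n\geq2$.
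\end{example}

\end{document}
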